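# Collider and Gravitational Wave Complementarity in the Singlet Extension of the Standard Model: An Analytic Window for the Higgs Self-Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive two-sided bounds on the Higgs self-couplings that follow from a first order electroweak phase transition in the Standard Model extended by a heavy real singlet. Both singlet self-couplings are kept, and the transition is required to nucleate. We determine $(i)$ the Higgs cubic couplings compatible with such a transition; $(ii)$ how a gravitational wave measurement narrows this range; and $(iii)$ the corresponding range of the quartic coupling. Under stated conditions on the false vacuum and the critical bubble, the relative deviation of the low energy cubic coupling obeys

$$(1-8\xi)\,\frac{2k}{1+k^{1/3}+k^{2/3}}\;\le\;\delta\bar\kappa_3\;\le\;(1+2\xi)\,2k .$$

Here $k\in(0,1)$ is fixed by the mixing angle and the heavy mass, and $\xi$ is a small parameter that falls as the inverse square of that mass. The lower bound rests on a new inequality for the two-field bounce action. The zero temperature potential is taken at tree level, and no parameter scan is used.

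## 1 Introduction

Space-based interferometers such as LISA will search for gravitational waves (GWs) in the milli-Hertz band, where a first order electroweak phase transition (EWPT) would leave a stochastic background [1]. The potential that governs this transition also fixes the Higgs self-couplings. GW detectors and colliders therefore constrain the same few parameters.

The standard setting for this comparison is the real singlet extension of the Standard Model, the xSM [2,3]. Alves, Ghosh, Guo, Sinha and Vagie [4] scanned its parameter space with a gauge invariant high temperature potential. Their points with a LISA signal favor a heavy second scalar and a singlet vev of 20–50 GeV. The deviations of the Higgs cubic and quartic couplings are positive there, with $\delta\kappa_4\approx(2-4)\,\delta\kappa_3$.

Later studies have added one-loop trilinear couplings [5,6], as well as two-loop thermodynamics [7,8]. They also proceed by sampling. The one-loop scans of Ref. [5] contain two populations: singlet-driven transitions with a nearly standard cubic coupling, mainly for masses below about 400 GeV, and doublet-driven transitions with a large deviation at higher masses. A scan cannot decide whether the first population has tuned members at high mass.

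Analytic results exist in special limits. A dimension-six potential requires $2/3\le\delta\kappa_3\le2$ [9,10]. The closest work to ours is that of Huang, Joglekar, Li and Wagner [10], who solved the singlet model after dropping both singlet self-couplings and did not impose nucleation. Semi-analytic bounds for a light singlet at small mixing were given in Ref. [11]. The self-couplings matter because they can create a distant second minimum, and with it a first order transition at a small portal coupling.

Our aim is to *turn the correlation found in scans into inequalities that hold for the general potential with a heavy singlet*. The main step is to show that bubbles cannot nucleate from a distant minimum unless the portal coupling is already large. To our knowledge, no such window has been derived before with both self-couplings present. We work at the perturbative order of Ref. [4], so the improvement over Refs. [5–8] lies in generality and proof, and not in loop accuracy.

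Sec. 2 fixes the notation, and Sec. 3 works out the consequences of vacuum stability. Sec. 4 treats the EWPT, nucleation and the GW parameters. The bounds are assembled in Sec. 5 and summarized in Sec. 6. Two appendices contain the bounce inequality and the treatment of singlet-dependent thermal terms.

## 2 The Model

Let $h$ be the full neutral Higgs field, $x=h^2/2$ and $X=v^2/2$, with $v=246$ GeV. We measure the singlet $s$ from its present vev. The general renormalizable potential is then

$$V_0=\lambda(x-X)^2+\tfrac12(x-X)(a_1s+a_2s^2)+\tfrac12M^2s^2+\tfrac13b_3s^3+\tfrac14b_4s^4 . \tag{2.1}$$

Here $a_1$ and $b_3$ are the tadpole basis parameters of Ref. [4]. In terms of the masses $m_1=125$ GeV, $m_2$ and the mixing angle $\theta$,

$$2\lambda v^2=m_1^2c_\theta^2+m_2^2s_\theta^2,\qquad M^2=m_1^2s_\theta^2+m_2^2c_\theta^2,\qquad a_1v=2(m_1^2-m_2^2)s_\theta c_\theta . \tag{2.2}$$

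We take $\theta\ne0$, $m_2>m_1$ and $b_4>0$. The bounds will be expressed through

$$L=\lambda X^2,\qquad k=\frac{a_1^2}{8\lambda M^2}=1-\frac{m_1^2m_2^2}{2\lambda v^2M^2},\qquad \xi=\frac{\sqrt{b_4L}}{M^2}. \tag{2.3}$$

The parameter $k$ depends only on $(m_2,\theta)$. For small mixing and a heavy singlet, $k/(1-k)\simeq\theta^2m_2^2/m_1^2$. **Throughout we assume $\xi\le3/16$**, which is what we mean by a heavy singlet.

The two remaining couplings are traded for

$$R=\frac{a_2X}{M^2},\qquad R_6=R-\frac{a_1b_3X}{3M^4}. \tag{2.4}$$

Eliminating $s$ near the vacuum gives the potential $\lambda(1-k)(x-X)^2+(\lambda kR_6/X)(x-X)^3+\dots$. Its cubic coupling differs from that of a standard potential with the same curvature by the relative amount

$$\delta\bar\kappa_3=\frac{2k}{1-k}\,R_6 . \tag{2.5}$$

The couplings $\kappa_i=1+\delta\kappa_i$ of the light mass eigenstate, defined as in Ref. [4], follow by differentiating Eq. (2.1) along $(c_\theta,s_\theta)$. This gives $\kappa_3=c_\theta^3+(a_2v^2c_\theta+\frac23b_3vs_\theta)s_\theta^2/m_1^2$. Using $M^2-m_1^2=(m_2^2-m_1^2)c_\theta^2$, we have exactly

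$$\kappa_3=c_\theta^3+C\left[R_6+\frac{m_1^2\,(R_6-R)}{M^2-m_1^2}\right],\qquad \kappa_4=\frac{2v^2}{m_1^2}\left(\lambda c_\theta^4+b_4s_\theta^4\right)+2c_\theta CR, \tag{2.6}$$

where $C=2c_\theta s_\theta^2M^2/m_1^2$. Our task is therefore to bound $R_6$ and $R$.

## 3 Phenomenological Constraints

Collider and electroweak precision data restrict $(m_2,\theta)$. We leave these two as inputs, so any current limit can be applied afterwards. The constraint we use is stability of the electroweak vacuum, $V_0\ge0$ for $x\ge0$. It includes boundedness from below, $a_2\ge-2\sqrt{\lambda b_4}$, that is $R\ge-2\xi$.

Following the idea of Ref. [3], we describe the potential by its minima. Let $s_0$ be the deepest point of $V_0(0,s)$, and let $\epsilon=V_0(0,s_0)$. Then $0\le\epsilon\le V_0(0,0)=L$, and $s_0\ne0$ because $a_1\neq0$. Define

$$u=s/s_0,\qquad E=\tfrac12M^2s_0^2,\qquad \ell=L/E .$$

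The quartic $V_0(0,s)-\epsilon$ is non-negative and has a double zero at $u=1$. Hence there are two vectors $\mathbf A,\mathbf B$ in the plane such that

$$V_0(0,s)=\epsilon+E\,(1-u)^2\,|\mathbf A-u\mathbf B|^2 . \tag{3.1}$$

Write $\mathbf P=\mathbf A+\mathbf B$, $\gamma=\mathbf A\cdot\mathbf B$ and $n=\mathbf A\cdot\mathbf P$, and let $A,B,P$ be the lengths of the vectors. Comparing powers of $u$ gives

$$A^2=\ell-\frac{\epsilon}{E},\quad n=\frac{a_1X}{2M^2s_0},\quad R=1-P^2-2\gamma,\quad b_3s_0^3=-6E\,\mathbf B\cdot\mathbf P,\quad b_4s_0^4=4EB^2 . \tag{3.2}$$

Eliminating $s_0$,

$$n^2=k\ell,\qquad B^2\ell=\xi^2,\qquad R_6=R+2n\,\mathbf B\cdot\mathbf P . \tag{3.3}$$

Since $|n|\le AP$ and $A^2\le\ell$, it follows that

$$P^2\ge\frac{kL}{L-\epsilon}\ge k,\qquad |\gamma|\le AB\le\xi . \tag{3.4}$$

The condition $R\ge-2\xi$ now gives $P^2\le1+4\xi$. With $|n|B=\xi\sqrt k$ we obtain

$$|R_6-R|\le3\xi\sqrt k,\qquad R\le1-k+2\xi . \tag{3.5}$$

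**Upper bound.** Substituting $n=A^2+\gamma$ and $\mathbf B\cdot\mathbf P=B^2+\gamma$ in Eq. (3.3) yields

$$R_6=(1-P^2)(1-2\gamma)+2(A^2B^2-\gamma^2).$$

For any $y\ge\max(1-P^2,2\xi)$, the right side is at most

$$y(1-2\gamma)+2(\xi^2-\gamma^2)=y(1+2\xi)-2(\xi+\gamma)(y-\xi+\gamma)\le y(1+2\xi).$$

By Eq. (3.4), therefore,

$$R_6\le(1+2\xi)\max\left\{1-\frac{kL}{L-\epsilon},\;2\xi\right\}. \tag{3.6}$$

**Variables for the lower bound.** Define

$$t=\frac BP,\qquad \chi=\frac{\mathbf B\cdot\mathbf P}{P^2},\qquad \Omega=1-P^2+2P^2(t^2-\chi^2).$$

Then $|\chi|\le t$ and $\Omega\ge1-P^2$. From $n=P^2(1-\chi)$ and $\gamma=P^2(\chi-t^2)$ we find

$$R=\Omega-2n\chi,\qquad R_6=\Omega-2n\chi(1-P^2),\qquad t\,|1-\chi|=\frac{\xi\sqrt k}{P^3}. \tag{3.7}$$

Moreover $|n\chi|\le|n|B/P=\xi\sqrt k/P\le\xi$. Consequently

$$R_6\ge(1-2\xi)\,\Omega\ge(1-2\xi)(1-P^2)\qquad\text{if }P\le1 . \tag{3.8}$$

## 4 EWPT and Gravitational Waves

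### 4.1 Effective Potential

At the nucleation temperature $T_n$ we write $V_T=V_0+\delta V$, with $\delta V$ continuously differentiable. Let $m_0^2=\partial_xV_0(0,s_0)$. We make three assumptions.

- **(E1)** The false vacuum is $(0,s_0)$.
- **(E2)** There is a number $\Pi\ge\max(0,-m_0^2)$ such that $\delta V(x,s)-\delta V(0,s_0)\ge\Pi x$ everywhere.
- **(E3)** The transition proceeds through an $O(3)$ bounce whose center satisfies $|s|\le|s_0|$. That is, the singlet in the bubble is no farther from its present value than it was in the false vacuum.

In Ref. [4], $\delta V=\Pi_hh^2/2+\Pi_sS^2/2$, where $S$ is the unshifted singlet. About 99% of the transitions found there start from $h=S=0$. For these, (E1) says that the origin is the deepest point of $V_0$ on the symmetric axis. With $\Pi_s\ge0$, (E2) holds for $\Pi=\Pi_h$, since $\Pi_h\ge-m_0^2$ is just the metastability of the origin. Appendix B treats a thermal tadpole and two-step histories.

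If the barrier survives at zero temperature, so that $m_0^2\ge0$, one may take $\Pi=0$. Then any correction that is minimal at the false vacuum is allowed, and no high temperature expansion is needed. The unexpanded one-loop thermal potential of $t$, $W$ and $Z$ is an example.

Define $U=V_T-V_T(0,s_0)$ and

$$\hat x=x/X,\qquad \tau=\frac{\Pi}{\lambda v^2},\qquad \mu=\frac{Xm_0^2}{E}=R+2n-2\ell .$$

By (E2), $U\ge V_0-\epsilon+\Pi x$. In particular $U\ge-\epsilon$, and

$$\frac UE\ge(1-u)^2|\mathbf A-u\mathbf B|^2+\hat x\left(Ru^2+2nu-2\ell+2\ell\tau\right)+\ell\hat x^2 . \tag{4.1}$$

The condition on $\Pi$ reads $2\ell\tau\ge\max(0,-\mu)$.

### 4.2 Conditions for a First Order Transition

The inequality $2\ell\tau\ge-\mu$ is $R+2n\ge2(1-\tau)n^2/k$. By Eq. (3.7) this becomes

$$\Omega\ge2(1-\chi)^2P^2\left[\frac{(1-\tau)P^2}{k}-1\right]. \tag{4.2}$$

There is also a condition that does not involve the temperature. Replacing $2\ell\tau$ by $-\mu$ shows that the coefficient of $\hat x$ in Eq. (4.1) is at least $-(1-u)[2n+R(1+u)]$. At the center of the bounce $U<0$ (Appendix A), and $|u|\le1$ by (E3). The quadratic in $\hat x\geq0$ can be negative there only if $u<1$ and

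$$\sqrt\ell\;|\mathbf A-u\mathbf B|<n+\tfrac12R(1+u). \tag{4.3}$$

Put $w=1+u\in[0,2)$. Projecting on $\mathbf P$ gives $|\mathbf A-u\mathbf B|=|\mathbf P-w\mathbf B|\ge P(1-w\chi)$. By Eq. (3.7), the right side of Eq. (4.3) equals $n(1-w\chi)+w\Omega/2$.

Suppose $\chi<1/2$. Then $n>0$ and $\sqrt\ell=n/\sqrt k$, so

$$0\le n\left(P/\sqrt k-1\right)(1-w\chi)<w\Omega/2 .$$

This forces $w>0$. Dividing by $w/2$ and using $2/w\ge1$,

$$\Omega>(1-\chi)(1-2\chi)\,P^2\left(\frac P{\sqrt k}-1\right)\qquad\text{if }\chi<\tfrac12 . \tag{4.4}$$

### 4.3 Bubble Nucleation

Eqs. (4.2) and (4.4) lose their force when $\chi$ is close to one. This is the case of a distant false vacuum, and it has to be controlled through the bounce action.

For $|u|\le1$ we have $2\ell\tau\ge-\mu u^2$. The coefficient of $\hat x$ in Eq. (4.1) is then at least $-2(1-u)[\ell+(\ell-n)u]$. Let $e=\epsilon/E=\ell-A^2$, so that $\ell-n=e-\gamma$. Minimizing over $\hat x$ gives

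$$\frac UE\ge(1-u)^2\left\{\frac{B^2\ell-(e-\gamma)^2}{\ell}\,u^2-e(1+2u)\right\}.$$

Because $\gamma^2\le A^2B^2$,

$$B^2\ell-(e-\gamma)^2\ge e\,(B^2+2\gamma-e)=e\,(P^2-\ell).$$

With $z=1-u$ and $p=P/\sqrt\ell$, the two-field potential thus lies above a tilted double well:

$$U\ge\epsilon\left[(p^2-1)\,z^2(1-z)^2-z^2(3-2z)\right],\qquad 0\le z\le1 . \tag{4.5}$$

Appendix A shows that, for $p>2$, this implies

$$S_3\ge\frac{4\sqrt2\,\pi}{81}\,\frac{|s_0|^3(p^2-4)^{3/2}}{\sqrt\epsilon}. \tag{4.6}$$

No assumption is made about the tunneling path or the wall thickness. Inserting $s_0^4=4t^2p^2L/b_4$ from Eq. (3.2), and $\epsilon\le L$, we get

$$S_3\ge\frac{16\pi}{81}\,L^{1/4}\,b_4^{-3/4}\left[t\,p\,(p^2-4)\right]^{3/2}.$$

Let $p_*>2$ be the solution of

$$p_*(p_*^2-4)=\frac43\sqrt{b_4}\left(\frac{81\,S_3}{16\pi L^{1/4}}\right)^{2/3}. \tag{4.7}$$

Then $p\le p_*$ whenever $t\ge3/4$. Since $tP^2=p\,\xi$ by Eq. (3.3),

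$$P^2\le p_*\xi/t\qquad\text{if }t\ge\tfrac34 . \tag{4.8}$$

We use the usual nucleation criterion $S_3/T_n\le140$, as in Ref. [4]. Because $L\ge m_1^2v^2/8$, Eq. (4.7) gives

$$p_*<6\qquad\text{for }b_4\le5,\quad T_n\le235\text{ GeV}. \tag{4.9}$$

This covers the full range of $b_4$ scanned in Ref. [4].

The restriction on $T_n$ is mild. Let $m^2(s)=\partial_xV_0(0,s)$. At the center of the bounce, $V_0+\Pi x<\epsilon$, which requires $m^2(s)<-\Pi$. Therefore

$$0\le V_0\!\left(x+\tfrac{\Pi}{2\lambda},s\right)=V_0+\Pi x+\frac{\Pi\,m^2(s)}{2\lambda}+\frac{\Pi^2}{4\lambda}<\epsilon-\frac{\Pi^2}{4\lambda},$$

and so $\tau<1$. The thermal mass of Ref. [4] satisfies $\Pi_h>0.3\,T^2$ for $b_4\le5$ and $a_2\ge-2\sqrt{\lambda b_4}$. Hence $T_n<235$ GeV is automatic for $\lambda\le0.27$.

### 4.4 Stochastic Gravitational Waves

A GW spectrum carries information on $T_n$ and on $\alpha=\Delta\rho/\rho_R$, where $\rho_R=\pi^2g_*T_n^4/30$. We use the definition $\Delta\rho=-U+T\partial_TU$ of Ref. [4], evaluated in the broken phase.

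For its one-step transitions, $U=V_0-\epsilon+T^2Q$ with $Q\ge0$ independent of $T$. The broken phase has $U<0$, so $T^2Q<\epsilon$. It follows that

$$\alpha\rho_R=\epsilon-V_0+T^2Q<2\epsilon . \tag{4.10}$$

A strong signal therefore requires a large $\epsilon$. Through $\epsilon\le L$ it also requires a low temperature, $T_n^4<60L/(\pi^2g_*\alpha)$, and hence a small $\tau$.

## 5 Results and Discussions

We can now answer three questions.

- (a) Which Higgs cubic couplings are compatible with a first order EWPT at given $(m_2,\theta)$?
- (b) How much does a GW signal narrow this range?
- (c) What follows for the cubic and quartic couplings measured at colliders?

The lower bounds in (a) and (b) use the same division into cases. Choose $q<1$ such that

$$\nu\equiv\xi\sqrt{k/q^3}\le\tfrac3{16},\qquad\text{and set}\qquad t_\pm=\tfrac12\left(1\pm\sqrt{1-4\nu}\right).$$

If $P^2>q$, Eq. (3.7) gives $t(1-t)\le t|1-\chi|<\nu$. Exactly one of the following therefore holds.

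1. $P^2\le q$. Then Eq. (3.8) gives $R_6\ge(1-2\xi)(1-q)$.
2. $P^2>q$ and $t>t_+\ge3/4$. This is the distant false vacuum. If $p_*\xi<t_+$, Eqs. (4.8) and (3.8) give $R_6\ge(1-2\xi)(1-p_*\xi/t_+)$.
3. $P^2>q$ and $\chi\le t<t_-\le1/4$. This is the nearby false vacuum, to which Eqs. (4.2) and (4.4) apply.

### 5.1 Parameter Space Giving a First Order EWPT

The answer to question (a) is the following. *If the vacuum is stable, (E1)–(E3) hold and $(p_*+2)\xi<1$, then*

$$\boxed{\,R_6\ge\min\left\{(1-5\xi)(1-k^{1/3}),\;1-(p_*+2)\,\xi\right\}.} \tag{5.1}$$

To prove this, take $q=k^{1/3}$. Then $\nu=\xi$, $t_-\le2\xi$ and $t_+\ge1-2\xi$. Case 1 satisfies the first entry of Eq. (5.1). In case 2 we have $p_*\xi<t_+$ and $(1-2\xi)/t_+\le1$, which gives the second entry.

In case 3, the function $P^2(P/\sqrt k-1)$ increases for $P\ge\sqrt k$ and equals $1-k^{1/3}$ at $P^2=q$. Eq. (4.4) then gives

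$$\Omega>(1-t_-)(1-2t_-)(1-k^{1/3})=(1-3\xi-t_-^2)(1-k^{1/3}).$$

If $P\le1$, then $R_6\ge(1-2\xi)\Omega$ by Eq. (3.8). The same holds if $P>1$ and $\chi\ge0$, by Eq. (3.7). The first entry follows, because $(1-2\xi)(1-3\xi-t_-^2)\ge1-5\xi$.

There remains $P>1$ with $\chi<0$. Here Eqs. (3.7) and (4.4) give

$$R_6\ge P^3(k^{-1/2}-1)+P^2(P-1)-2\xi(P^2-1)\ge k^{-1/2}-1\ge1-k^{1/3},$$

where we used $P^2(P-1)\ge(P^2-1)/2$. This completes the proof.

We now combine Eqs. (5.1), (4.9), (3.6) and (2.5). For $b_4\le5$, $T_n\le235$ GeV, $\xi<1/8$ and $2\xi\le1-k$,

$$\boxed{\,(1-8\xi)\,\frac{2k}{1+k^{1/3}+k^{2/3}}\le\delta\bar\kappa_3\le(1+2\xi)\,2k .} \tag{5.2}$$

The values of $a_2$ and $b_3$ are unrestricted. In particular, **no tuning of $a_2$ or $b_3$ can make $\delta\bar\kappa_3$ vanish or become negative**. For $k\le1/2$, the condition $\xi<1/8$ is met for $M$ above about 530 GeV if $b_4=5$, and above about 355 GeV if $b_4=1$.

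The two ends of the window can be compared with the solvable limit $b_3=b_4=0$ of Ref. [10]. There $R=R_6$, and with $j=1-\hat x$,

$$\min_sV_0=Lj^2\left[1-\frac{k}{1-Rj}\right],\qquad \frac{d^2}{dj^2}\min_sV_0=2L\left[1-\frac{k}{(1-Rj)^3}\right].$$

A Higgs thermal mass gives a first order transition exactly when this function fails to be convex in $x$, which happens for $R>1-k^{1/3}$. Stability requires $R\le1-k$. As $\xi\to0$, the ends of Eq. (5.2) are precisely these two boundaries. Letting $k\to1$ as well returns the dimension-six window $[2/3,2]$. We have not used nucleation in the upper bound, and doing so would lower it.

### 5.2 Transitions Giving Strong GWs

For question (b), we use Eq. (4.2) in place of Eq. (4.4). *Under (E1)–(E3), for every $q$ with $k/(1-\tau)<q<1$, $\nu\le3/16$ and $p_*\xi<t_+$,*

$$\boxed{\,R_6\ge(1-2\xi)\min\left\{1-q,\;\;2t_+^2\,q\left[\frac{(1-\tau)q}{k}-1\right],\;\;1-\frac{p_*\xi}{t_+}\right\}.} \tag{5.3}$$

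Cases 1 and 2 give the first and third entries. In case 3, $1-\chi>t_+$, so Eq. (4.2) shows that $\Omega$ exceeds the second entry. As before, $R_6\ge(1-2\xi)\Omega$ unless $P>1$ and $\chi<0$. In that event Eq. (4.2) and $1-\tau>k$ give $\Omega\ge2(P^2-1)$. Then $R_6\ge\Omega-2\xi(P^2-1)\ge(1-\xi)\Omega$, which suffices.

As $\xi\to0$, the best choice is $q=q_\tau$, and the bound becomes

$$R_6\ge1-q_\tau,\qquad q_\tau=\frac{k+\sqrt{k^2+8k(1-\tau)}}{4(1-\tau)} . \tag{5.4}$$

For $\tau\to0$ and $k\to1$, this doubles the minimal $\delta\bar\kappa_3$ from $2/3$ to $4/3$.

The released energy acts on the other end of the window. In the setting of Sec. 4.4, Eqs. (3.6) and (4.10) give

$$R_6\le(1+2\xi)\max\left\{1-\frac{k}{1-\alpha\rho_R/(2L)},\;2\xi\right\}. \tag{5.5}$$

A low $T_n$ thus raises the lower bound, and a large $\alpha T_n^4$ reduces the upper bound. Read in reverse, Eq. (5.5) turns collider measurements into an upper limit on $\alpha T_n^4$. Neither statement requires a value for the wall velocity or a model of the GW spectrum, although extracting $(\alpha,T_n)$ from data does.

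### 5.3 Higgs Cubic and Quartic Couplings

Question (c) is answered by inserting these bounds and Eq. (3.5) into Eq. (2.6). Table 1 evaluates the resulting formulas at three points.

| $m_2$ (GeV) | $\sin\theta$ | $k$ | $\xi$ at $b_4=5$ | $\delta\kappa_3$ | $\delta\kappa_3$ for $\tau\le0.2$ | $\delta\kappa_4$ |
|---|---|---|---|---|---|---|
| 600 | 0.10 | 0.173 | 0.075 | 0.10 – 0.42 | 0.20 – 0.42 | 0.36 – 1.09 |
| 600 | 0.15 | 0.317 | 0.084 | 0.14 – 0.78 | 0.30 – 0.78 | 0.51 – 2.14 |
| 800 | 0.15 | 0.462 | 0.054 | 0.25 – 1.04 | 0.41 – 1.04 | 1.01 – 3.11 |

*Table 1. Ranges for any $a_2$, any $b_3$ and any $b_4\le5$, rounded outward, with $\Pi=\Pi_h(T_n)$. The fifth and last columns use Eq. (5.1) with $p_*=6$. The sixth uses Eq. (5.3) with $q=0.42,\,0.58,\,0.71$ respectively. There $T_n<100$ GeV, so $p_*=5$ suffices.*

The formulas also account for the patterns seen in Ref. [4]. For $\xi\to0$ and $\theta\to0$ at fixed $k$, Eq. (2.6) reduces to

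$$\delta\kappa_3=\frac{2kR}{1-k},\qquad\delta\kappa_4=\frac{k(1+4R)}{1-k}.$$

The ratio of the two is $2+1/(2R)$, so that

$$2+\frac1{2(1-k)}\le\frac{\delta\kappa_4}{\delta\kappa_3}\le2+\frac1{2(1-q)},\qquad q=\min(k^{1/3},q_\tau). \tag{5.6}$$

For strong supercooling, $\tau\to0$, this interval lies between $2.5$ and $4$ whenever $k\le9/14$. The empirical range $(2,4)$ is thereby replaced by a function of the mixing angle, the heavy mass and $T_n$.

The small singlet vev has the same origin. For one-step transitions $|v_s|=|s_0|$. As $\xi\to0$, Eq. (3.2) gives $n=1-R$, so for small mixing

$$\frac{|\theta|\,v}{2k^{1/3}}\lesssim|v_s|\lesssim\frac{|\theta|\,v}{2k}.$$

For the three rows of Table 1, these ranges are about 21–68, 26–56 and 24–39 GeV.

For comparison with a one-loop study, Ref. [5] finds tree level values $1.45<\kappa_3<1.9$ on a doublet-driven plane with $\cos\theta=0.98$. At $m_2=640$ GeV, close to its benchmark masses, our window for $\xi\to0$ is about $1.37$ to $1.96$. The approximations differ, so this agreement is only indicative.

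### 5.4 Range of Validity

The bounds are exact for the class of potentials in Sec. 4.1, which omits zero temperature loops. These need not be small. The singlet loop alone adds about $R^3M^4/(12\pi^2m_1^2v^2)$ to $\delta\kappa_3$, which is $0.14$ for $M=600$ GeV and $R=1/2$. It also changes the barrier, and it dominates at very small mixing. We have not proved a loop-corrected version of Eq. (5.1).

The analysis also assumes homogeneous nucleation. It does not cover light singlets with $\xi>3/16$, or a universe trapped in a symmetric minimum that is not the deepest one. Finally, the conditions are necessary ones: a point inside the window need not give a detectable signal.

## 6 Summary

We have bounded the Higgs self-couplings from both sides for first order transitions in the xSM with a heavy singlet, keeping both singlet self-couplings and requiring nucleation.

The cubic coupling lies in the window of Eq. (5.2), which depends on the mixing angle and the heavy mass through the single parameter $k$. Its ends approach the exact first order and stability boundaries as $\xi\to0$. The bound on the bounce action shows that a distant singlet minimum cannot evade the window. A GW determination of $(\alpha,T_n)$ narrows it from both ends, through Eqs. (5.3) and (5.5). The same formulas bound the quartic coupling and explain the ratio $\delta\kappa_4/\delta\kappa_3$ and the small singlet vev found in Ref. [4].

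The most useful extension would be to include the Coleman–Weinberg potential. The inequality of Appendix A is suited to this, since it needs only a pointwise lower bound on the potential.

## A Lower Bound on the Bounce Action

Let $W(z)=z^2(3-2z)$ and $\zeta=z(1-z)$. Assume that $U\ge-\epsilon$ everywhere and that Eq. (4.5) holds with $p>2$. Let $\vec\phi(r)=(h,s)$ be a non-constant solution of

$$\vec\phi''+\frac2r\vec\phi'=\nabla U,\qquad\vec\phi'(0)=0,$$

which tends to the false vacuum and has $\int r^2|\vec\phi'|^2dr<\infty$. Assume $z>0$ at $r=0$, as was shown in Sec. 4.2. We prove

$$S_3\ge\frac{16\pi\sigma^3}{3\epsilon^2},\qquad \sigma=\frac{|s_0|}{6}\sqrt{2\epsilon(p^2-4)}, \tag{A.1}$$

which is Eq. (4.6).

The form of Eq. (A.1) is that of the thin-wall bound of Brown [12]; see also Refs. [13,14]. In that bound, the tension is an integral over the region $U>0$ only. We obtain a larger tension by also keeping the energy lost to friction, which is the tunneling potential of Ref. [15] up to a sign.

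The energy $K=\frac12|\vec\phi'|^2-U$ satisfies $K'=-2|\vec\phi'|^2/r$ and vanishes at infinity. Hence

$$K(r)=2\int_r^\infty\frac{|\vec\phi'|^2}{r'}\,dr',\qquad 0<K(0)=-U(\vec\phi(0))\le\epsilon .$$

This holds for any bounce, and proves the statement $U<0$ at the center used in Sec. 4.2. Exchanging the order of integration gives $\int r^2K\,dr=\frac23\int r^2|\vec\phi'|^2dr$, and so

$$S_3=4\pi\int_0^\infty r^2\left(|\vec\phi'|^2-K\right)dr=\frac{4\pi}3\int_0^\infty r^2|\vec\phi'|^2dr .$$

Define $\Sigma(r)=\int_r^\infty|\vec\phi'|^2dr'$ and $\Sigma_1=(3S_3\epsilon^2/16\pi)^{1/3}$. Hölder's inequality gives $\Sigma\le(3S_3/4\pi)^{1/3}(K/2)^{2/3}$, strictly when $\Sigma>0$. Since $K\le\epsilon$,

$$K\ge\epsilon\,(\Sigma/\Sigma_1)^{3/2},\qquad\Sigma<\Sigma_1 . \tag{A.2}$$

We also need an elementary inequality. For $0\le z\le1$ we have $W(1-W)=\zeta^2(3+4\zeta)$ and $\sqrt W\ge\sqrt3\,\zeta$. Therefore

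$$W-W^{3/2}=\frac{\zeta^2(3+4\zeta)}{1+\sqrt W}\le3\zeta^2 . \tag{A.3}$$

Suppose now that Eq. (A.1) fails, so that $\Sigma_1<\sigma$. Extend $W$ by $0$ for $z<0$ and by $1$ for $z>1$, and set

$$D(r)=\Sigma(r)-\Sigma_1W(z(r)).$$

For $z\le0$, $D'\le0$. For $0<z<1$, using $W'=6\zeta$ and $|z'|\le|\vec\phi'|/|s_0|$,

$$-D'\ge|\vec\phi'|\left(|\vec\phi'|-\frac{6\Sigma_1\zeta}{|s_0|}\right). \tag{A.4}$$

Two facts follow.

1. We have $|\vec\phi'|^2\ge2U$. By Eq. (4.5), $2U/\zeta^2$ has a lower bound that tends to $(6\sigma/s_0)^2$ as $z\to0^+$. Since $\Sigma_1<\sigma$, there is a $z_0>0$ such that $D'\le0$ wherever $z<z_0$.

2. At a point with $D\ge0$, Eq. (A.2) forces $z<1$. If also $z>0$, Eqs. (4.5), (A.2) and (A.3) give
$$|\vec\phi'|^2=2(U+K)\ge2\epsilon\left[(p^2-1)\zeta^2-W+W^{3/2}\right]\ge\left(\frac{6\sigma\zeta}{s_0}\right)^2>0 .$$
By Eq. (A.4), $D'<0$ at that point.

As $r\to\infty$, both $z$ and $D$ tend to zero, so the first fact gives $D\ge0$ at large $r$. The two facts together show that $D$ is non-increasing near every point where $D\ge0$. Thus $D$ cannot become negative as $r$ decreases, and $D(0)\ge0$. The second fact then gives $\vec\phi'(0)\ne0$, a contradiction. This proves Eq. (A.1).

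## B Singlet-Dependent Thermal Terms

Fluctuations of the doublet generate the term $T^2(a_1s+a_2s^2)/12$, which contains a tadpole omitted in Ref. [4]. When the loop of the heavy singlet is dropped as Boltzmann suppressed, this is the only singlet-dependent term at order $T^2$. It can be absorbed exactly:

$$V_0(x,s)+\frac{T^2}{12}(a_1s+a_2s^2)+\Pi_hx=V_0\!\left(x+\frac{T^2}6,\,s\right)+\left(\Pi_h-\frac{\lambda T^2}3\right)x+\text{const}.$$

The first term on the right is Eq. (2.1) with $X$ replaced by $\tilde X=X-T^2/6$, which we take to be positive. It is non-negative and has the same $k$. The coefficient of $x$ in the second term is positive. Assumptions (E1) and (E2) therefore hold for this potential whenever the false vacuum is the lowest symmetric state at $T_n$, however many steps led to it.

Under this replacement $R_6$ and $\xi$ are multiplied by $\tilde X/X<1$. By Eq. (4.7), $p_*$ grows by at most $(X/\tilde X)^{1/3}$, so $p_*\xi$ does not increase. Hence Eq. (5.1) holds unchanged for the zero temperature $R_6$. Eq. (5.3) holds with the replaced parameters.

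More generally, any thermal terms linear and quadratic in $s$ can be included in $V_0$, which remains of the form (2.1) after a shift. If the false vacuum is the lowest symmetric state at $T_n$, and $\Pi_h\ge0$, then (E1) and (E2) again hold. In that case the bounds apply to the vacuum of this dressed potential, whose vev, masses and mixing angle differ from the collider values by terms of order $T_n^2$.

## References

[1] C. Caprini et al., arXiv:1910.13125.

[2] S. Profumo, M. J. Ramsey-Musolf and G. Shaughnessy, arXiv:0705.2425.

[3] J. R. Espinosa, T. Konstandin and F. Riva, arXiv:1107.5441.

[4] A. Alves, T. Ghosh, H.-K. Guo, K. Sinha and D. Vagie, arXiv:1812.09333.

[5] J. Braathen, S. Heinemeyer, C. Pulido Boatella and A. Verduras Schaeidt, arXiv:2510.12569 and arXiv:2603.18799.

[6] M. E. Cassidy, Z. Dong, P. Huang and I. M. Lewis, arXiv:2611.15856.

[7] M. J. Ramsey-Musolf, T. V. I. Tenkanen and V. Q. Tran, arXiv:2409.17554.

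[8] L. Niemi and T. V. I. Tenkanen, arXiv:2408.15912.

[9] C. Grojean, G. Servant and J. D. Wells, arXiv:hep-ph/0407019.

[10] P. Huang, A. Joglekar, B. Li and C. E. M. Wagner, arXiv:1512.00068.

[11] J. Kozaczuk, M. J. Ramsey-Musolf and J. Shelton, arXiv:1911.10210.

[12] A. R. Brown, arXiv:1711.07712.

[13] A. Aravind, D. Lorshbough and S. Paban, arXiv:1401.1230.

[14] R. Sato and M. Takimoto, arXiv:1707.01099.

[15] J. R. Espinosa, arXiv:1805.03680.
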